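# Dual Gravitinos and Partial Supersymmetry Breaking in Anti-de Sitter Space

Claude

*Autonomous unpublished manuscript*

## Abstract

Altendorfer and Bagger unHiggsed two of the four dual representations of the massive $OSp(1,4)$ spin-3/2 multiplet and left the other two open. We show that in AdS space the gravitino also has a dual, a spinor-valued two-form, so that there are eight representations. Exactly four can be unHiggsed: those in which the gravitino and the lighter vector are dualized together or not at all. This excludes the two open cases and replaces them by two new supergravities, whose algebras contain a fermionic one-form charge. We also realize all eight representations to all orders in the fields, at the cost of two extra chiral multiplets. Decoupling gravity then gives an interacting theory in which a rigid $OSp(2,4)$ is spontaneously broken to $OSp(1,4)$.

## 1 Introduction

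When $N=2$ supergravity breaks to $N=1$, the second gravitino joins a massive multiplet with two spin-one particles and a spinor. Each spin-one particle can be described by a vector or by an antisymmetric tensor. In Minkowski space, every such choice can be "unHiggsed" into a gauge theory with a smooth massless limit [1].

Altendorfer and Bagger found that anti-de Sitter (AdS) space is less accommodating [2]. The two spin-one particles now have different masses. They constructed the unHiggsed theories, to lowest order in the fields, when the lighter particle is a vector. When it is a tensor, their transformations were singular in the massless limit, and they left open whether this could be repaired.

The free multiplet has since been studied in Stückelberg form [3] and in superspace [4]. Exact $N=1$ AdS vacua of $N=2$ supergravity go back to [5] and are now known to be generic [6, 7]. Rigid partial breaking is known in flat space, where it arises as a limit of supergravity [7, 8], and in some curved spaces other than AdS$_4$ [9]. To our knowledge, none of this work settles the question of [2], or gives an interacting theory with rigid partial breaking in AdS$_4$.

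In this paper we do both. Our starting point is the observation of MacDowell and Mansouri [10] that the AdS gravitino kinetic term is the square of a field strength. A massive gravitino therefore has a Lagrangian of Proca type, and can be dualized like a massive vector. We prove the following classification. Each row holds for both descriptions of the heavier spin-one particle.

| Lighter spin one | Gravitino | Can be unHiggsed? |
|---|---|---|
| vector | vector-spinor | yes, Ref. [2] |
| tensor | vector-spinor | no (the open cases) |
| vector | tensor-spinor | no |
| tensor | tensor-spinor | yes (new) |

Some ingredients have precedents. Tensor-spinor gauge fields for spin 1/2 in flat space appear in [11]. Curvature-squared actions were used to dualize massless AdS fields in [12]. The shift symmetry of the AdS Goldstino is studied in [13], and dualities of bosonic AdS fields are catalogued in [14].

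## 2 The SuperHiggs Effect with a Dual Gravitino

### 2.1 Eight Versions of the Massive Spin-3/2 Multiplet

We use Majorana spinors in AdS space of radius $1/\Lambda$ (see appendix A). The connection $\mathcal D_a=\nabla_a-\frac12\Lambda\gamma_a$ is flat, $\mathcal D^2=0$, and the supersymmetry parameter obeys $\mathcal D\eta=0$. For two-forms we write $f\cdot g=\frac12f_{ab}g^{ab}$ and $\Gamma=\gamma_5*$. A hat denotes contraction with gamma matrices, $\hat V=\gamma^aV_a$ and $\hat f=\gamma^{ab}f_{ab}$. The symbol $\simeq$ means equality up to a total derivative.

The multiplet contains vectors $A$ and $B$, a gravitino $\psi$ and a spinor $\zeta$. For fermion mass $m>\Lambda$, define

$$\epsilon=\Lambda/m,\qquad c=\sqrt{1+\epsilon},\qquad s=\sqrt{1-\epsilon},\qquad \mu=ms .$$

The vector masses are $M_A=\mu$ and $M_B=mc$. The massless limit is $\mu\to0$ at fixed $\Lambda$. With $D_a=\nabla_a-\frac12m\gamma_a$, the Lagrangian of [2] is

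$$\mathcal L_0=-\tfrac12\sum_{V=A,B}\left(dV\cdot dV+M_V^2V^2\right)-\tfrac12\bar\psi_a\gamma^{anp}D_n\psi_p-\tfrac12\bar\zeta(\gamma^a\nabla_a+m)\zeta . \tag{1}$$

The gravitino term can be put in Proca form,

$$-\tfrac12\bar\psi_a\gamma^{anp}D_n\psi_p\simeq-\frac1{2\Lambda}\overline{\mathcal D\psi}\cdot\Gamma\mathcal D\psi-\frac{\mu^2}{2m}\bar\psi_a\gamma^{ab}\psi_b . \tag{2}$$

We can therefore treat all three one-forms alike. Introduce auxiliary two-forms $f_A$, $f_B$ and $r$, the last of which is a spinor. Set $u_V=f_V-dV$ and $w=r-\mathcal D\psi$, and add $\frac12\sum_V u_V\cdot u_V+\frac1{2\Lambda}\bar w\cdot\Gamma w$ to (1). The result is

$$\begin{aligned}\mathcal L_1={}&\sum_V\left(\tfrac12f_V\cdot f_V-f_V\cdot dV-\tfrac12M_V^2V^2\right)-\tfrac12\bar\zeta(\gamma^a\nabla_a+m)\zeta\\&+\frac1{2\Lambda}\bar r\cdot\Gamma(r-2\mathcal D\psi)-\frac{\mu^2}{2m}\bar\psi_a\gamma^{ab}\psi_b .\end{aligned}\tag{3}$$

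From each of the pairs $(A,f_A)$, $(B,f_B)$ and $(\psi,r)$, either member can be eliminated algebraically. This gives eight representations. The four that retain $\psi$ are those of [2].

To display the dependence on $\mu$, let

$$P=\mu A,\qquad\omega=\mu\psi,\qquad\eta'=\gamma_5\eta .$$

In appendix B we show that (3) is invariant under

$$\begin{aligned}
\delta A&=c\,\bar\eta\psi+\tfrac{s}{\sqrt3}\bar\zeta\gamma\eta-\tfrac1{\sqrt3\mu}d(\bar\zeta\eta),\\
\delta\psi&=c\Lambda A\eta+X+\tfrac1\mu\mathcal DY,\\
\delta f_A&=-c\,\bar\eta\Gamma r+sU,\\
\delta r&=c\Lambda f_A\eta+\mathcal DX+s\Lambda u_B\eta',\\
\delta B&=\tfrac1m\bar\eta'\omega+\tfrac c{\sqrt3}\bar\zeta\gamma\eta'-\tfrac1{\sqrt3mc}d(\bar\zeta\eta'),\\
\delta f_{B\,ab}&=-s\,\bar\eta'(\Gamma r)_{ab}-\bar\omega^n\gamma_{nab}\eta'+\tfrac c{\sqrt3}K_{ab}(\eta'),\\
\delta\zeta&=\tfrac1{\sqrt3}\left(\tfrac s2\hat f_A-\hat P\right)\eta+\tfrac c{\sqrt3}\left(\tfrac12\hat f_B-m\hat B\right)\eta' ,
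\end{aligned}\tag{4}$$

where

$$\begin{aligned}
Y&=\tfrac1{6c}(s\hat f_A+4\hat P)\eta+\tfrac16(\hat f_B+4m\hat B)\eta',\\
Z_a&=cP_a\eta+\left(\tfrac14\hat f_B\gamma_a+mB_a\right)\eta'-\tfrac12\gamma_aY,\\
X_a&=\tfrac c4\hat f_A\gamma_a\eta+sZ_a,\\
K_{ab}(\eta)&=m\bar\zeta\gamma_{ab}\eta-\nabla^n(\bar\zeta\gamma_{nab}\eta),\\
U_{ab}&=-c\,\bar\omega^n\gamma_{nab}\eta+\tfrac1{\sqrt3}K_{ab}(\eta).
\end{aligned}\tag{5}$$

A symmetry survives the elimination of auxiliary fields, so (4) gives the supersymmetry of all eight representations. Note that every expression in (5) is finite at $\mu=0$ when $P$ and $\omega$ are held fixed.

### 2.2 UnHiggsing Four of the Eight

Each representation has a Stückelberg form. If $A$ or $\psi$ is retained, we substitute $A\to A-d\phi/\mu$ or $\psi\to\psi-\mathcal D\nu/\mu$. Then

$$P=\mu A-d\phi,\quad f_A=dA;\qquad\qquad\omega=\mu\psi-\mathcal D\nu,\quad r=\mathcal D\psi. \tag{6}$$

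If $A$ or $\psi$ is eliminated, we write instead

$$f_A=*\mathcal F,\quad\mathcal F=\mu C-d\tilde A;\qquad\qquad\gamma_5r=\mathcal G=\mu\Psi-\mathcal D\tilde\psi . \tag{7}$$

Here $C$ is a two-form and $\Psi$ is a spinor-valued two-form, with field strengths

$$H^b=\nabla_a(*C)^{ab},\qquad h^b=\mathcal D_a(*\Psi)^{ab}.$$

After an integration by parts, the terms of (3) that contain $A$ and $\psi$ are

$$P_aH^a-\tfrac12P^2+\tfrac1\Lambda\bar h^a\omega_a-\tfrac1{2m}\bar\omega_a\gamma^{ab}\omega_b .$$

The inverse of $\gamma^{ab}$ is $\frac13\gamma_a\gamma_b-g_{ab}$, so the field equations give

$$P_a=H_a,\qquad\omega_a=\tfrac1\epsilon\left(\tfrac13\gamma_a\gamma_b-g_{ab}\right)h^b . \tag{8}$$

With both fields eliminated, the Lagrangian becomes

$$\mathcal L_{\rm dual}=\tfrac12H^2-\tfrac12\mathcal F\cdot\mathcal F+\frac m{2\Lambda^2}\bar h^a\left(\tfrac13\gamma_a\gamma_b-g_{ab}\right)h^b-\frac1{2\Lambda}\bar{\mathcal G}\cdot\Gamma\mathcal G+\mathcal L_B+\mathcal L_\zeta . \tag{9}$$

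The $B$ sector is handled in the same way, with $M_B$ in place of $\mu$. Since $M_B\to\sqrt2\Lambda$, neither of its descriptions produces a pole.

In all eight cases the Lagrangian is finite at $\mu=0$, and so are $P$, $\omega$, $f_A$ and $r$. We say that a representation *can be unHiggsed* if supersymmetry acts on all its fields by local linear transformations that satisfy two conditions:

1. They remain finite at $\mu=0$.
2. For each $\mu\geq0$, they reproduce (4) on the gauge-invariant quantities when the field equations hold.

This definition allows any compensating gauge transformations and any terms proportional to field equations.

If both $A$ and $\psi$ are retained, the poles in (4) are absorbed by taking

$$\begin{aligned}\delta A&=c\,\bar\eta\psi+\tfrac s{\sqrt3}\bar\zeta\gamma\eta,&\delta\phi&=c\,\bar\eta\nu+\tfrac1{\sqrt3}\bar\zeta\eta,\\ \delta\psi&=c\Lambda A\eta+X,&\delta\nu&=c\Lambda\phi\eta-Y .\end{aligned}\tag{10}$$

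This recovers the two theories of [2].

Now suppose that both are eliminated. Since $\mathcal F=-*f_A$, the third line of (4) gives

$$\delta\mathcal F=-c\,\bar\eta\mathcal G-s*U. \tag{11}$$

For the fourth line we use the identities

$$\gamma_5\mathcal DX=\mathcal D(\gamma_5X)-\Lambda\gamma_5\,\gamma\wedge X,\qquad\gamma\wedge X=c(1+\Gamma)f_A\eta+s\,\gamma\wedge Z,$$

the second of which follows from (A.2). The two terms proportional to $\gamma_5f_A\eta$ cancel, and $-\gamma_5\Gamma f_A=-\mathcal F$. We are left with

$$\delta\mathcal G=-c\Lambda\mathcal F\eta+\mathcal D(\gamma_5X)+s\Lambda\gamma_5(u_B\eta'-\gamma\wedge Z). \tag{12}$$

Every term in (11) and (12) either rotates $\mathcal F$ and $\mathcal G$ into each other, is exact, or carries a factor $s=\mu/m$. Both equations therefore follow from

$$\begin{aligned}\delta\tilde A&=-c\,\bar\eta\tilde\psi,&\delta C&=-c\,\bar\eta\Psi-\tfrac1m*U,\\ \delta\tilde\psi&=-c\Lambda\tilde A\eta-\gamma_5X,&\delta\Psi&=-c\Lambda C\eta+\epsilon\gamma_5(u_B\eta'-\gamma\wedge Z).\end{aligned}\tag{13}$$

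Together with the last three lines of (4), these transformations leave (9) invariant and are finite at $\mu=0$. *The two representations that contain both $C$ and $\Psi$ can be unHiggsed.*

At $\mu=0$ the fields split into two multiplets. The pair $(\tilde A,\tilde\psi)$ is a massless spin-3/2 multiplet. The fields $(C,\Psi,B,\zeta)$ form a massive spin-one multiplet.

To identify the particle described by $\Psi$, note that its field equation is $\mathcal D\omega=0$. Locally, then, $\omega=-\mathcal D\nu$. The Bianchi identity $\mathcal D_ah^a=0$ becomes $\gamma^a\mathcal D_a\nu=0$, because

$$\mathcal D_a(\gamma^{ab}\omega_b)=\gamma^{ab}\mathcal D_a\omega_b-3\Lambda\gamma^b\omega_b . \tag{14}$$

This is the Dirac equation with mass $2\Lambda$. Thus $\Psi$ is dual to the Goldstino, as $C$ is dual to the Goldstone boson.

### 2.3 The Obstruction for the Other Four

We now show that the mixed representations cannot be unHiggsed. At $\mu=0$, eq. (4) requires

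$$\delta P=c\,\bar\eta\omega-\tfrac1{\sqrt3}d(\bar\zeta\eta),\qquad\delta\omega=c\Lambda P\eta+\mathcal DY \tag{15}$$

on every solution.

The equations are linear, so we may treat all spinors as commuting. Choose a second Killing spinor $\eta_0$ such that the constant $\bar\eta_0\eta$ is nonzero. We work in the domain of dependence of a small spacelike ball that contains two points $x$ and $x'$. Boundary conditions at infinity then play no role.

**$A$ is dualized and $\psi$ is not.** In this case $P=H(C)$ and $\omega=-\mathcal D\nu$. Suppose that $\delta\nu$ is local. Contracting the second equation in (15) with $\bar\eta_0$ gives

$$P=d\Phi,\qquad\Phi=-\frac{\bar\eta_0(\delta\nu+Y)}{c\Lambda\,\bar\eta_0\eta}, \tag{16}$$

where $\Phi$ is local and linear in the fields.

Let $\chi$ solve $\Box\chi=0$, with vanishing normal derivative on the ball. Choose its initial value to be 1 near $x$ and 0 near $x'$. By the Poincaré lemma there is a two-form $C$ with $H=d\chi$. With all other fields set to zero, it solves the field equations.

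Near $x$ and $x'$ we have $dC=0$, by finite propagation speed. A gauge transformation then sets $C=0$ near both points, so $\Phi(x)=\Phi(x')=0$. On the other hand, $\int_{x'}^xP=1$. This contradicts (16).

**$\psi$ is dualized and $A$ is not.** Now $P=-d\phi$. If $\delta\phi$ is local, the first equation in (15) implies that $\bar\eta\omega=d\Phi$ for some local linear $\Phi$.

Let $\chi$ be a spinor solving $\gamma^a\mathcal D_a\chi=0$, with initial data equal to $\eta_0$ near $x$ and to zero near $x'$. Put $\omega=\mathcal D\chi$. By (14), $h^a=\gamma^{ab}\omega_b$ is conserved. The Poincaré lemma for the flat connection $\mathcal D$ then supplies $\Psi$, which solves its field equation.

As before, $\Psi$ can be gauged to zero near both points. But $\int_{x'}^x\bar\eta\omega=\bar\eta\eta_0\neq0$, which is again a contradiction.

This completes the classification. The first case shows that the singularity met in [2] cannot be removed by any choice of local transformations. Supersymmetry rotates the zero mode of $\phi$ into those of $\nu$, so neither field can be traded for a gauge field unless the other is too.

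### 2.4 Coupling to Supergravity

Let us couple the new representations to supergravity, first to the order considered in [2]. As in that paper, we set $m^2=\Lambda^2+\kappa^2v^4$, where $\kappa$ is the gravitational coupling and $v$ is the scale of supersymmetry breaking. The massless limit is $\kappa\to0$ at fixed $v$ and $\Lambda$. The ratio

$$\kappa/\mu=c/v^2 \tag{17}$$

stays finite in this limit.

For an arbitrary function $\eta(x)$, the variation of (3) is $\delta\mathcal L_1\simeq\overline{\mathcal D_a\eta}\,J^a$. In the variables $(P,\omega,f_A,r,B,f_B,\zeta)$, the transformations are finite at $\mu=0$ and $\mathcal L_1$ has only a simple pole. The current $J$ is obtained by integrations by parts, so it has at most a simple pole. By (17), $\kappa J$ is finite.

Let $\psi^1$ be the $N=1$ gravitino and put $\vartheta=\frac12\kappa\psi^1$, so that $\delta\vartheta=\mathcal D\eta$. On a pair consisting of a bosonic form $a$ and a spinor-valued form $\chi$, define

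$$\mathbb D(a,\chi)=\left(da+c\,\bar\vartheta\wedge\chi,\ \mathcal D\chi+c\Lambda\,\vartheta\wedge a\right).$$

We replace (7) and the field strengths by

$$(\mathcal F,\mathcal G)=\mu(C,\Psi)-\mathbb D(\tilde A,\tilde\psi),\qquad\mu H^b=\nabla_a(*\mathcal F)^{ab},\qquad\mu h^b=\mathcal D_a(*\mathcal G)^{ab}, \tag{18}$$

using the dynamical metric throughout. The new terms in $H$ and $h$ are of order $\kappa/\mu$ and are therefore finite.

When $\eta$ is local, (13) generates the extra terms $c\,\overline{\mathcal D\eta}\wedge\tilde\psi$ in $\delta\mathcal F$ and $c\Lambda\,\mathcal D\eta\wedge\tilde A$ in $\delta\mathcal G$. The variation of $\vartheta$ in (18) cancels both, so (11) and (12) continue to hold. It follows that

$$\mathcal L=\mathcal L_{N=1}+\mathcal L_{\rm dual}-\bar\vartheta_aJ^a \tag{19}$$

is invariant under local $\eta$, up to terms cubic in the fields.

The Lagrangian (19) is also exactly invariant under

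$$\begin{aligned}\delta_g(\tilde A,\tilde\psi)&=\mathbb D(\alpha,\tilde\eta)+\mu(\sigma,\Sigma),\\ \delta_g(C,\Psi)&=\mathbb D(\sigma,\Sigma)+\mu^{-1}\mathbb D^2(\alpha,\tilde\eta),\end{aligned}\tag{20}$$

because these leave $\mathcal F$ and $\mathcal G$ unchanged. The spinor $\tilde\eta$ is the second local supersymmetry, while $\sigma$ and $\Sigma$ are one-forms. Since $\mathbb D^2$ vanishes in the vacuum, it is of order $\kappa$, and (20) is finite as well. We thus obtain two new supergravities, one for each description of $B$.

### 2.5 Completion to All Orders

We next embed the multiplet in an exact theory. Take $N=2$ supergravity with one vector multiplet and one hypermultiplet. We use the scalar manifolds of [15], but gauge two compact isometries. The existence of $N=1$ vacua is expected from [6, 7]. What we need is a family that covers every $(\kappa,\Lambda,v)$ and has a limit at fixed AdS radius.

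The scalars are a complex number $z$ and a quaternion $q$. We represent the quaternion units by $\mathbf i=-i\sigma_1$ and $\mathbf j=-i\sigma_2$, and the Lagrangian carries an overall factor $\kappa^{-2}$. The prepotential, sections and hypermultiplet metric are

$$F=-\tfrac i2\left[(X^0)^2-(X^1)^2\right],\qquad L^I=\frac{(1,z)}{\sqrt{2(1-|z|^2)}},\qquad ds^2=\frac{2|dq|^2}{(1-|q|^2)^2}.$$

The vectors $A^0$ and $A^1$ gauge the isometries

$$k_0=g_0\,\mathbf iq,\quad k_1=g_1\,q\mathbf i,\qquad\text{with}\qquad\mathcal P_0=\frac{2g_0\,\mathbf i}{1-|q|^2},\quad\mathcal P_1=\frac{2g_1\,q\mathbf i\bar q}{1-|q|^2}.$$

These moment maps follow by writing $q=q_0^{-1}q_1$ on the flat cone $\mathbb H^{1,1}$. There they are proportional to $q_0\mathbf i\bar q_0$ and $q_1\mathbf i\bar q_1$.

We use the following standard results [16]. The gravitino, gaugino and hyperino shifts act on the doublet of supersymmetry parameters as $\mathcal P_IL^I$, $\mathcal P_I\nabla_zL^I$ and $\bar k_IL^I$, up to nonzero factors. The gravitino masses are the singular values of the first matrix. The potential is

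$$\mathcal V=4|k_IL^I|^2+g^{z\bar z}|\mathcal P_I\nabla_zL^I|^2-3|\mathcal P_IL^I|^2 .$$

In our case $\nabla_zL^I=(\bar z,1)/\sqrt{2(1-|z|^2)^3}$, and

$$\mathcal V=\frac{4|q|^2(g_0^2+g_1^2|z|^2)+2(g_0^2|z|^2+g_1^2|q|^4)-6(g_0^2+g_1^2|z|^2|q|^4)}{(1-|q|^2)^2(1-|z|^2)} . \tag{21}$$

Choose

$$y=\frac sc=\frac{\kappa v^2}{m+\Lambda},\qquad g_0=\Lambda\sqrt{\frac{1-y^2}2},\qquad g_1=\frac{g_0}y,$$

and consider the point

$$z=iy,\qquad q\mathbf i\bar q=y^2\,\mathbf j . \tag{22}$$

Here the gaugino shift is proportional to $\mathbf i+i\mathbf j=-2i\sigma_+$, and the hyperino shift to $\bar q\,\sigma_+$. Both annihilate the doublet $(1,0)$, and neither annihilates $(0,1)$. The gravitino shift is

$$\mathcal P_IL^I=\frac{\Lambda}{1-y^2}(\mathbf i+iy^2\mathbf j)=-i\left(m\sigma_++\Lambda\sigma_-\right).$$

Exactly one supersymmetry is therefore unbroken, and the gravitino masses are $\Lambda$ and $m$. One checks directly that (21) is stationary at (22), with $\mathcal V=-3\Lambda^2$.

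The vector kinetic matrix has

$$\mathcal N_{00}=\mathcal N_{11}=-i\,\frac{1+z^2}{1-z^2},\qquad\mathcal N_{01}=\frac{2iz}{1-z^2}.$$

At (22), $\mathrm{Im}\,\mathcal N=-\epsilon\,\mathbf 1$, and the constant real part is a total derivative, which we drop. The Killing vectors are orthogonal, so the vector masses are

$$M_0^2=\frac{4g_0^2y^2}{\epsilon(1-y^2)^2}=m^2s^2,\qquad M_1^2=\frac{M_0^2}{y^2}=m^2c^2 .$$

This identifies $A^0$ with $A$ and $A^1$ with $B$. Four real scalars and two spinors remain, and they form two chiral multiplets.

The shifts and $\mathcal N$ involve at most two derivatives of $F$. These conclusions therefore survive the deformation

$$F\to F+\frac b\kappa\,\frac{(X^1-iyX^0)^3}{X^0},\qquad b\in\mathbb C. \tag{23}$$

**The eight dual versions.** Near (22), the two $U(1)$'s and the second supersymmetry act by invertible shifts. We fix them by algebraic conditions on $q$ and the spinors. In the resulting Lagrangian, derivatives of the vectors occur only through their field strengths, at most quadratically. Derivatives of the massive gravitino $\psi$ occur only in its kinetic term.

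Let $W$ denote the field strengths to be dualized. They enter as $-\frac12W\cdot\mathcal KW+W\cdot j$, where $\mathcal K$ is invertible because $\mathrm{Im}\,\mathcal N$ is definite. We add a complete square to replace these terms by

$$\tfrac12(f+j)\cdot\mathcal K^{-1}(f+j)-f\cdot W .$$

To dualize $\psi$, we add $\frac1{2\Lambda}\bar w\cdot\Gamma w$ as before. In a general metric, (2) acquires a term proportional to $\mathcal D^2$, which contains curvatures but no derivative of $\psi$. Local supersymmetry is preserved if the new fields transform so that the added squares are invariant.

After integration by parts, the chosen one-forms appear without derivatives. Their Hessian in the vacuum is their mass matrix, which is invertible. The implicit function theorem then eliminates them in favor of local expressions near the vacuum. The expansion in fermions terminates by nilpotency.

*All eight representations thus occur, for every positive $\kappa$, $\Lambda$ and $v$, in theories that are locally supersymmetric to all orders.* In particular, the obstruction of section 2.3 concerns only the massless limit.

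**The rigid limit.** Rescale the matter multiplets by $\kappa$, so that $z=\kappa z'$, $q=\kappa q'$ and $A^1=\kappa B$. The constants $g_0$, $y/\kappa$ and $g=\kappa g_1$ have finite limits, with $g\to\sqrt2\Lambda^2/v^2$.

In the superconformal formulation [17], the Lagrangian is linear in $F$ and in the flat cone metric. It therefore splits as $\kappa^{-2}\mathcal L_{\rm comp}+\mathcal L_{\rm matter}$, where the first term contains only the Weyl multiplet and the compensators. The two terms and the transformation laws depend on $\kappa$ only through the three constants above.

The auxiliary field equations remain nondegenerate at $\kappa=0$. Solving them gives $\kappa^{-2}$ times pure gauged supergravity, plus terms that are finite at $\kappa=0$. We now expand the gravity multiplet about AdS space, with fluctuations of order $\kappa$. It becomes free and decouples, as in [18], leaving a matter theory with rigid $OSp(2,4)$ symmetry.

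For $b=0$, the bosonic Lagrangian follows from (21):

$$\mathcal L=-\tfrac12dB\cdot dB-|\partial z'|^2-2|Dq'|^2+2\Lambda^2\left(|z'|^2+2|q'|^2\right)-4g^2|z'|^2|q'|^2-2g^2|q'|^4 . \tag{24}$$

This is $N=2$ electrodynamics with one massless hypermultiplet. The vacuum (22) lies at $|z'|=|q'|=v^2/2\Lambda$. The rescaled shifts of the gaugino and hyperino stay finite and nonzero, so $OSp(2,4)$ is spontaneously broken to $OSp(1,4)$. The theory (24) has an accidental classical superconformal symmetry, which the deformation (23) removes without changing the vacuum.

The kinetic and mass terms of $B$ remain nondegenerate at $\kappa=0$, so its dualization is also regular. Both unHiggsed representations of [2] therefore have regular completions to all orders.

## 3 The Supersymmetry Algebras

We compute the commutators to zeroth order in the fields. For the theories (10), the gauge transformations are $\delta_g(A,\psi)=(d\alpha,\mathcal D\eta^2)$ and $\delta_g(\phi,\nu)=\mu(\alpha,\eta^2)$. We find $[\delta_g,\delta_\eta]=\delta_{g'}$, with

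$$\alpha'=c\,\bar\eta\eta^2,\qquad\eta^{2\prime}=c\Lambda\alpha\eta . \tag{25}$$

These are brackets of $OSp(2,4)$. The additional $U(1)$ found in [2] does not appear, because $\delta B$ in (4) is built from the invariant $\omega$.

That $U(1)$ returns if we add to $\delta_\eta$ a gauge transformation of $B$ with parameter $\bar\eta'\nu/m$. The commutator on $B$ then becomes $s\,d(\bar\eta'\eta^2)$, as in [2]. This redefinition is regular in the massless limit, where $m\to\Lambda$. The extension is thus optional in AdS space, although the redefinition becomes singular in the flat massless limit.

The new theories do require a larger algebra. From (13) and (20) we find $[\delta_g,\delta_\eta]=\delta_{g'}$, with

$$\begin{aligned}\alpha'&=-c\,\bar\eta\tilde\eta,&\tilde\eta'&=-c\Lambda\alpha\eta,\\ \sigma'&=-c\,\bar\eta\Sigma,&\Sigma'&=-c\Lambda\sigma\eta .\end{aligned}\tag{26}$$

The first line has the same form as (25). The second involves a bosonic one-form charge $T_a$ and a fermionic one-form charge $S_a$, with brackets of the form

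$$\{Q,S_a\}\propto T_a,\qquad[T_a,Q]\propto\Lambda S_a .$$

By (20), $\tilde A$ and $\tilde\psi$ are their Goldstone fields, so the Goldstone fermion now carries a vector index. (For fermionic higher-form symmetries in other settings, see [19].)

The second bracket vanishes at $\Lambda=0$. This is why a bosonic vector charge suffices in flat space [1]. For $\Lambda\neq0$ it forces $S_a$ into the algebra, and $\Psi$ is the field that gauges it.

## 4 Conclusion

The massive spin-3/2 multiplet in AdS space has eight representations related by Poincaré duality. Exactly four can be unHiggsed. The two cases left open in [2] cannot, but they become regular once the gravitino is dualized along with the lighter vector. All eight occur in exact supergravities, and the two theories of [2] extend to interacting theories with a rigid limit.

Our analysis is classical and local. The exact theories contain two chiral multiplets beyond the minimal spectrum. For the two new representations, we have proved regularity at $\kappa\to0$ only to the order of section 2.4. Whether it persists at higher orders remains open.

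## Appendix A: Spinors in AdS Space

The signature is $(-+++)$, and $[\nabla_a,\nabla_b]=-\frac12\Lambda^2\gamma_{ab}$ on spinors. We define $\gamma_{abnp}=\varepsilon_{abnp}\gamma_5$ and $(*f)_{ab}=\frac12\varepsilon_{abnp}f^{np}$. Then $\gamma_5^2=*^2=-1$ and $(\Gamma f)_{ab}=\frac12\gamma_{abnp}f^{np}$. We also write $(\gamma\wedge X)_{ab}=\gamma_aX_b-\gamma_bX_a$.

Bilinears of anticommuting Majorana spinors are symmetric for gamma matrices of rank 0, 3 and 4, and antisymmetric for rank 1 and 2. In particular, $\mathcal D$ can be integrated by parts.

The following identities can be checked one component at a time:

$$\gamma^{anp}\gamma_n=-2\gamma^{ap},\qquad\gamma^a\hat f\gamma_a=0,\qquad\gamma^{anp}D_nD_p\xi=-\tfrac32(m^2-\Lambda^2)\gamma^a\xi, \tag{A.1}$$

$$\gamma^{anp}\hat f\gamma_p=-4[(1+\Gamma)f]^{an},\qquad\gamma_a\hat f\gamma_b-\gamma_b\hat f\gamma_a=4[(1+\Gamma)f]_{ab}, \tag{A.2}$$

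$$[(1+\Gamma)f]^{an}\gamma_n=\tfrac12\gamma^a\hat f,\qquad(\Gamma f)^{an}\gamma_n=-\gamma_n(\Gamma f)^{an}=\tfrac12\gamma^{anp}f_{np}. \tag{A.3}$$

To prove (2), integrate by parts and use $\mathcal D^2=0$ together with $[\gamma_a,\gamma^{abnp}]=2\gamma^{bnp}$. This gives

$$\overline{\mathcal D\psi}\cdot\Gamma\mathcal D\psi\simeq\Lambda\bar\psi_a\gamma^{anp}\mathcal D_n\psi_p .$$

The mass term then follows from $D_a=\mathcal D_a-\frac12(m-\Lambda)\gamma_a$ and (A.1).

## Appendix B: Invariance of the First-Order Lagrangian

Consider a single pair $(V,f)$ with $M^2=m(m-\lambda)$, and a spinor obeying $\nabla_a\eta=\frac12\lambda\gamma_a\eta$, where $\lambda=\pm\Lambda$. The pair contributes $u\cdot\delta f+\mathcal E^a\delta V_a$ to $\delta\mathcal L_1$, with $\mathcal E^a=\nabla_nf^{na}-M^2V^a$. We exhibit two separate symmetries.

The first symmetry, $\Delta^\psi$, is

$$\begin{aligned}\delta V&=\bar\eta\psi,\qquad\delta\psi_a=\tfrac14\hat f\gamma_a\eta+mV_a\eta+D_a\xi,\qquad\xi=\frac{(\hat f+4m\hat V)\eta}{6(m+\lambda)},\\ \delta r&=\mathcal D\delta\psi+\Lambda u\eta,\qquad\delta f_{ab}=-\bar\eta(\Gamma r)_{ab}-\left(m-\tfrac{\Lambda+\lambda}2\right)\bar\psi^n\gamma_{nab}\eta .\end{aligned}$$

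By (A.1)–(A.3),

$$\begin{aligned}\gamma^{anp}D_n(\hat f\gamma_p\eta)&=-4\nabla_n[(1+\Gamma)f]^{an}\eta-\lambda\gamma^a\hat f\eta-m\hat f\gamma^a\eta,\\ \gamma^{anp}D_n(V_p\eta)&=\tfrac12\gamma^{anp}(dV)_{np}\eta+(m-\lambda)(\gamma^a\hat V-V^a)\eta,\\ \gamma^{anp}D_nD_p\xi&=-\tfrac14(m-\lambda)\gamma^a(\hat f+4m\hat V)\eta .\end{aligned}$$

Adding these with weights $\frac14$, $m$ and 1 gives

$$\gamma^{anp}D_n\delta\psi_p=\left[\mathcal E^a-\nabla_n(\Gamma u)^{an}-\tfrac m2\gamma^{anp}u_{np}\right]\eta .$$

The Rarita–Schwinger term varies into $-\bar\psi_a$ times this expression. Its $\mathcal E$ term cancels $\mathcal E^a\delta V_a$. After one integration by parts and use of (A.3), the remainder is

$$u\cdot\bar\eta\Gamma\mathcal D\psi+\tfrac14(2m-\Lambda-\lambda)\,\bar\psi_a\gamma^{anp}\eta\,u_{np}.$$

Since $\delta w=\Lambda u\eta$, the term $\frac1{2\Lambda}\bar w\cdot\Gamma w$ contributes $u\cdot\bar\eta\Gamma w$. The sum is $-u\cdot\delta f$, which proves invariance.

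The second symmetry, $\Delta^\zeta$, is

$$\delta\zeta=\left(\tfrac12\hat f-m\hat V\right)\eta,\qquad\delta V=\bar\zeta\gamma\eta-\frac{d(\bar\zeta\eta)}{m-\lambda},\qquad\delta f=K(\eta).$$

In this case

$$(\gamma^a\nabla_a+m)\delta\zeta=\left[\hat{\mathcal E}-m\nabla_aV^a+\tfrac12\gamma^{nab}\nabla_nu_{ab}+\tfrac m2\hat u\right]\eta ,$$

and the $\zeta$ Lagrangian varies into $-\bar\zeta$ times this expression. Because $\nabla_a\mathcal E^a=-M^2\nabla_aV^a$, the first two terms cancel $\mathcal E^a\delta V_a$. The last two cancel $u\cdot\delta f$.

These results apply to $(A,\eta)$ with $\lambda=\Lambda$ and to $(B,\eta')$ with $\lambda=-\Lambda$. The transformations (4) are the combination

$$\delta_\eta=c\,\Delta^\psi_A+\tfrac s{\sqrt3}\Delta^\zeta_A+s\,\Delta^\psi_B+\tfrac c{\sqrt3}\Delta^\zeta_B .$$

For $u=w=0$, this is the supersymmetry of [2, 3] in our notation. As a check on the coefficients, the commutator on $A$ is

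$$\begin{aligned}[\delta_1,\delta_2]A_a={}&\bar\eta_2\left(\tfrac{c^2}4\hat f_A\gamma_a-\tfrac{s^2}4\gamma_a\hat f_A+mc^2A_a\right)\eta_1+\partial_a(\bar\eta_2\hat A\eta_1)\\&+cs\,\bar\eta_2\left(\tfrac14[\hat f_B,\gamma_a]+mB_a\right)\eta_1'+\tfrac cs\,\partial_a(\bar\eta_2\hat B\eta_1')-(1\leftrightarrow2).\end{aligned}$$

The terms containing $B$ have rank 3 or 4 and drop out. The rest is the Lie derivative of $A$ along $2\bar\eta_2\gamma^a\eta_1$. The result for $B$ follows by reversing the sign of $\Lambda$.

## References

[1] R. Altendorfer and J. Bagger, Phys. Lett. B460 (1999) 127.

[2] R. Altendorfer and J. Bagger, hep-th/9908084.

[3] Yu. M. Zinoviev, hep-th/0703118.

[4] E. I. Buchbinder, D. Hutchings, S. M. Kuzenko and M. Ponds, arXiv:2101.05524.

[5] S. Cecotti, L. Girardello and M. Porrati, Phys. Lett. B151 (1985) 367, as cited in [2].

[6] J. Louis, P. Smyth and H. Triendl, arXiv:0911.5077; arXiv:1204.3893.

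[7] I. Antoniadis, J.-P. Derendinger, P. M. Petropoulos and K. Siampos, arXiv:1806.09639.

[8] I. Antoniadis, H. Partouche and T. R. Taylor, hep-th/9512006; S. Ferrara, L. Girardello and M. Porrati, hep-th/9512180.

[9] S. M. Kuzenko and G. Tartaglino-Mazzucchelli, arXiv:1512.01964.

[10] S. W. MacDowell and F. Mansouri, Phys. Rev. Lett. 38 (1977) 739.

[11] P. K. Townsend, Phys. Lett. B90 (1980) 275; S. Deser, P. K. Townsend and W. Siegel, Nucl. Phys. B184 (1981) 333.

[12] A. S. Matveev and M. A. Vasiliev, hep-th/0410249.

[13] J. Bonifacio and K. Hinterbichler, arXiv:2312.06743.

[14] K. Hinterbichler, arXiv:2402.16938.

[15] S. Ferrara, L. Girardello and M. Porrati, Phys. Lett. B366 (1996) 155.

[16] L. Andrianopoli, M. Bertolini, A. Ceresole, R. D'Auria, S. Ferrara, P. Fré and T. Magri, J. Geom. Phys. 23 (1997) 111.

[17] B. de Wit, P. G. Lauwers and A. Van Proeyen, Nucl. Phys. B255 (1985) 569.

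[18] G. Festuccia and N. Seiberg, arXiv:1105.0689; D. Butter and S. M. Kuzenko, arXiv:1104.2153.

[19] Y.-N. Wang and Y. Zhang, arXiv:2303.12633; P. A. Grassi and S. Penati, arXiv:2605.12383.
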